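\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float}
\usepackage[margin=3cm]{geometry}

\floatstyle{ruled}
\newfloat{Algorithm}{htbp}{alg}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\iv}[2]{[#1\,.\,.\,#2]}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\BLOCK}{\operatorname{BLOCK}}
\newcommand{\ONAND}{\operatorname{AND}_{<}}
\newcommand{\LOWPASS}{\operatorname{LOWPASS}}
\newcommand{\NULL}{\textbf{null}}
\newcommand{\kw}[1]{\textbf{#1}}

\title{A Short Proof of Optimal Laziness\\ for Minimal-Interval Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimal-interval semantics the answer to a query is an antichain of
intervals. Boldi and Vigna proved that the conjunction of $m$ antichains of
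total size $n$ can be computed in time $O(n\log m)$ and space $O(m)$ by an
algorithm that is minimally lazy and optimally $1$-lazy. We give a short,
self-contained proof of this theorem, for the same algorithm. The key step is a
general criterion for minimal laziness, which reduces the question to what an
algorithm does when a list runs out. We also give short proofs for the other
operators they consider. One of their statements needs a correction: ordered
conjunction has no optimally lazy algorithm for $m\geq4$, but it has a
$0$-lazy one for $m=3$.
\end{abstract}

\section{Introduction}

A search engine that knows where a document matches a query can use this
information to rank the document and to choose an excerpt from it. In the
\emph{minimal-interval semantics} of Clarke, Cormack and Burkowski~\cite{CCB},
the answer to a query is the set of inclusion-minimal regions that satisfy it.
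Take the text
\begin{quote}
\emph{To be or not to be}
\end{quote}
with words numbered from $0$. The answer to ``\emph{to} AND \emph{be}'' is
$\{\iv01,\iv14,\iv45\}$. An application may need only the first few of these
regions, so each should be produced after reading as little input as possible.

Boldi and Vigna~\cite{BV} made this requirement precise, and designed
algorithms that meet it. Their central result is about conjunction:
\emph{a priority-queue sweep computes the $\AND$ of $m$ antichains of total
size $n$ in time $O(n\log m)$ and space $O(m)$, and it is minimally lazy and
optimally $1$-lazy} \cite[Theorems~6 and~7]{BV}.\footnote{Numbers of theorems
and algorithms refer to the arXiv version.} To prove correctness, they
characterise the complete configurations of the queue and construct one for
each output. To prove laziness, they classify the lists into inner, conflict
and resolution sets, count the reads in each class, and then analyse the first
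point at which the sweep and a competitor choose different lists.

We prove the same theorem without any of these steps. For correctness, we fix
input intervals that span an output and look at the first time one of them is
discarded. For minimal laziness, we cut a list where a competitor stops reading
it. The sweep halts at the cut, so a competitor that never reads more must have
answered from what the sweep knew before reaching the cut, and that is not
enough. The order of the competitor's reads plays no role.

Sections~\ref{sec:sem}--\ref{sec:lazy} give the definitions. The proof of the
main theorem consists of Sections~\ref{sec:general} and~\ref{sec:and}. In
Sections~\ref{sec:or} and~\ref{sec:greedy} we treat all the other operators
of~\cite{BV}, and correct two statements made there about them.

\section{Minimal-interval semantics}
\label{sec:sem}

Let $O$ be a totally ordered set. An \emph{interval} is a set
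$\iv\ell r=\{x\in O\mid \ell\leq x\leq r\}$ with $\ell\leq r$; it
\emph{starts} at $\ell$ and \emph{ends} at $r$. As in the algorithms
of~\cite{BV}, the empty interval does not occur in inputs. The \emph{span} of
some intervals is the least interval that contains them all. We write
\[
\iv\ell r<\iv{\ell'}{r'}\iff \ell<\ell'\text{ and }r<r',
\qquad\qquad
\iv\ell r\ll\iv{\ell'}{r'}\iff r<\ell',
\]
and $I\leq J$ means $I<J$ or $I=J$. Two intervals are incomparable under
inclusion exactly when they are related by $<$. A finite \emph{antichain} is
therefore the same thing as a $<$-increasing list. The symbols $\pm\infty$
are sentinels outside $O$.

\section{Operators}

Let $A_0,\dots,A_{m-1}$ be finite antichains, with $m\geq2$. A \emph{tuple} is
a choice of one interval $I_j\in A_j$ for each $j$. It is \emph{ordered} if
$I_0\ll\dots\ll I_{m-1}$, and \emph{consecutive} if each $I_j$, $j>0$, starts
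at the successor of the end of $I_{j-1}$. The operators are the following.
\begin{enumerate}
\item $\OR$ returns the minimal intervals of $A_0\cup\dots\cup A_{m-1}$.
\item $\AND$ returns the minimal spans of tuples.
\item $\BLOCK$ returns the spans of consecutive tuples. These form an
antichain, because for two consecutive tuples $I_0<J_0$ implies $I_j<J_j$ for
all $j$.
\item $\ONAND$ returns the minimal spans of ordered tuples.
\item $\LOWPASS_k$ keeps the intervals of length at most $k$ of a single
antichain.
\item The four \emph{containment operators} take antichains $A$ and $B$. They
keep the intervals of $A$ that contain some member of $B$, that contain none
(\emph{Brouwerian difference}), that lie in some member of $B$, or that lie in
none.
\end{enumerate}

\section{Lazy evaluation}
\label{sec:lazy}

We work in the model of~\cite{BV}. An input is an array of lists, each
consisting of the intervals of an antichain in increasing order followed by
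\NULL. We let $n$ be the total number of these items. A deterministic
algorithm reads each list from left to right, and returns one item of its own
output list per call.

The order $O$ is unknown, and its elements can only be compared (except that
$\BLOCK$ needs a successor test and $\LOWPASS_k$ needs lengths). A run thus
depends only on the relative order of the extremes, so we may take $O=\mathbb Q$
when we need a point between two others. For $\AND$ this will not be necessary.

Before turning to laziness we note that a factor $\log m$ is unavoidable.
The reduction from sorting is given in~\cite{BV} for $\OR$, and the case of
$\AND$ is left open there. Nothing below depends on this result.

\begin{theorem}
For every $t\geq1$, computing $\OR$ or $\AND$ on $m$ lists of $2t$ intervals
takes $\Omega(n\log m)$ comparisons in the worst case.
\end{theorem}
\begin{proof}
Take permutations $\pi_1,\dots,\pi_t$ of the list indices, label $2tm$
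consecutive integers with the word $\pi_1\pi_1\pi_2\pi_2\cdots\pi_t\pi_t$, and
let $A_j$ consist of the singletons labelled $j$. Every position in the first
copy of $\pi_s$ starts an output of $\OR$. It also starts an output of $\AND$,
as the $m$ positions beginning there carry each label once. Hence the output
arranges the $(2s-1)$-th items of the lists in the order $\pi_s$, and the
comparison tree has at least $(m!)^t$ leaves.
\end{proof}

\subsection{Minimal and optimal laziness}

Suppose that the output on input $X$ has at least $p\geq1$ intervals. Then
$\rho_i^{\A}(X,p)$ denotes the number of items, \NULL\ included, that
algorithm $\A$ has read from list $i$ when it returns the $p$-th interval. A
\emph{competitor} of $\A$ is an algorithm with the same output as $\A$ on every
input. Its time and space are unrestricted.

\begin{definition}[\cite{BV}]
An algorithm $\A$ is \emph{minimally lazy} if every competitor $\B$ that has
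$\rho_i^{\B}(X,p)\leq\rho_i^{\A}(X,p)$ for all $X$, $i$, $p$ has equality for
all $X$, $i$, $p$.
\end{definition}

\begin{definition}[\cite{BV}]
An algorithm $\A$ is \emph{$k$-lazy} if
$\rho_i^{\A}(X,p)\leq\rho_i^{\B}(X,p)+k$ for all competitors $\B$ and all $X$,
$i$, $p$. It is \emph{optimally $k$-lazy}, or just \emph{optimally lazy}, if in
addition no competitor is $(k-1)$-lazy.
\end{definition}

A $0$-lazy algorithm is both minimally and optimally lazy.

\section{General remarks}
\label{sec:general}

Our correctness proofs end with the following observation.

\begin{lemma}
\label{lem:min}
Let $F$ be a finite set of intervals. An increasing list of members of $F$ that
includes all the minimal ones includes no others.
\end{lemma}
\begin{proof}
Any other member strictly contains a minimal one, and the list is an antichain.
\end{proof}

The \emph{view} of an algorithm is the array of prefixes it has read so far. If
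an algorithm has returned some intervals with view $V$, it returns the same
intervals on every input that extends $V$. In particular we may end every list
where $V$ ends.\footnote{We allow empty lists, which are handled separately
in~\cite{BV}. Forbidding them changes nothing. No algorithm for our operators
can return an interval before touching every list, since an untouched list
could be one interval chosen to make the answer wrong. So the cuts in our
proofs leave all lists nonempty.} This proves:

\begin{lemma}
\label{lem:seen}
When an algorithm for $\AND$ returns an interval, its view contains a tuple
spanning that interval. The same holds for $\ONAND$ with an ordered tuple, and
for $\BLOCK$ with a consecutive one.\qed
\end{lemma}

Here is the criterion for minimal laziness. Its hypotheses do not mention
competitors.

\begin{theorem}
\label{teo:cut}
An algorithm $\A$ is minimally lazy if it has the following two properties.
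\begin{enumerate}
\item[(i)] After reading a \NULL\ it never reads from any list again.
\item[(ii)] If the first item it returns after reading a \NULL\ is an interval
$c$, then its view just before that read extends to an input for which $c$ is
not an output.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\B$ be a competitor that never reads more than $\A$, and suppose that
$t=\rho_j^{\B}(X,p)<\rho_j^{\A}(X,p)$. Obtain $Y$ from $X$ by ending list $j$
after its first $t$ items.

On $Y$, algorithm $\B$ returns the same first $p$ intervals as on $X$, with a
view $V$ that does not include the new \NULL. Algorithm $\A$ does read that
\NULL\ before its $p$-th output, so the next item it returns is one of these $p$
intervals, say $c$. Let $U$ be its view just before the \NULL. By~(i) it reads
nothing afterwards, and since $\B$ reads no more than $\A$ on $Y$, the view $V$
is contained in $U$. Hence $\B$ returns $c$ on every input extending $U$,
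contrary to~(ii).
\end{proof}

\section{Algorithms based on queues}

The two algorithms in this section are Algorithms~2 and~3 of~\cite{BV}. The
\emph{head} of a list is the last item read from it, and reading the next item
\emph{discards} the head. A priority queue $Q$ holds the heads that are not
\NULL. Its first element is top($Q$), and advance($Q$) discards this element.
Ties between equal heads may be broken by any deterministic rule.

Each step reads or returns an item and costs $O(\log m)$ with a heap. Both
algorithms therefore run in time $O(n\log m)$ and space $O(m)$.

\subsection{The $\OR$ operator}
\label{sec:or}

In Algorithm~\ref{alg:or} the top is the head that ends first, with ties going
to the one that starts last. Successive tops are nondecreasing in this priority
order.

\begin{Algorithm}
\begin{tabbing}
\hspace{0.7cm}\=\hspace{0.5cm}\=\hspace{0.5cm}\=\kill
0\>\kw{Initially} $c\leftarrow\iv{-\infty}{-\infty}$; read one item from each list.\\
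1\>\kw{function} next\\
2\>\>\kw{while} $Q$ is not empty \kw{and} $c\subseteq{}$top($Q$) \kw{do} advance($Q$);\\
3\>\>\kw{if} $Q$ is empty \kw{then return} \NULL;\\
4\>\>$c\leftarrow{}$top($Q$); \kw{return} $c$
\end{tabbing}
\caption{\label{alg:or}Boldi and Vigna's algorithm for $\OR$.}
\end{Algorithm}

\begin{theorem}
Algorithm~\ref{alg:or} computes $\OR$.
\end{theorem}
\begin{proof}
The interval returned after $c$ ends no earlier than $c$ and does not contain
it. So it starts later, and by the priority order it also ends later. Thus the
output is increasing. Every input interval $W$ is eventually discarded, and then
it contains a returned interval, which equals $W$ if $W$ is minimal. Apply
Lemma~\ref{lem:min}.
\end{proof}

\begin{theorem}
Algorithm~\ref{alg:or} is $0$-lazy.
\end{theorem}
\begin{proof}
Suppose that a competitor returns $W$ having read less of $A_i$. The last
interval $J$ it has read there was discarded by our algorithm before $W$ was
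returned. So $J$ contains an earlier output and starts before $W$ does; by the
priority order, it also ends before $W$ does. (If nothing was read, put
$J=\iv{-\infty}{-\infty}$.) Choose $x$ between the two ends, different from all
input extremes, and replace the unread intervals of $A_i$ by $\iv xx$. This
singleton is now an output, and the competitor skips it.
\end{proof}

\subsection{The $\AND$ operator}
\label{sec:and}

In Algorithm~\ref{alg:and} the top is the head that starts first, with ties
going to the one that ends last. The queue is \emph{full} as long as no \NULL\
has been read. In that case span($Q$) is the span of the heads: it starts where
the top starts, and its end is kept as a running maximum. Since heads only move
to the right, \emph{neither extreme of the span ever decreases}.

\begin{Algorithm}
\begin{tabbing}
\hspace{0.7cm}\=\hspace{0.5cm}\=\hspace{0.5cm}\=\kill
0\>\kw{Initially} $c\leftarrow\iv{-\infty}{-\infty}$; read one item from each list, stopping at the first \NULL.\\
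1\>\kw{function} next\\
2\>\>\kw{while} $Q$ is full \kw{and} $c\subseteq{}$span($Q$) \kw{do} advance($Q$);\\
3\>\>\kw{if} $Q$ is not full \kw{then return} \NULL;\\
4\>\>\kw{do}\\
5\>\>\>$c\leftarrow{}$span($Q$);\\
6\>\>\>\kw{if} $c={}$top($Q$) \kw{then return} $c$;\\
7\>\>\>advance($Q$)\\
8\>\>\kw{while} $Q$ is full \kw{and} span($Q$)${}\subseteq c$;\\
9\>\>\kw{return} $c$
\end{tabbing}
\caption{\label{alg:and}Boldi and Vigna's algorithm for $\AND$.}
\end{Algorithm}

\begin{theorem}
\label{teo:and}
Algorithm~\ref{alg:and} computes $\AND$.
\end{theorem}
\begin{proof}
The returned intervals are spans of tuples. Their starts increase strictly by
line~2. So do their ends: if $c$ is returned with $Q$ full, either the span
already ends later than $c$ (line~8), or $c$ is the top (line~6) and the next
call begins by discarding it.

Let $W$ be a minimal span, and fix a tuple that spans it. The run ends only
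when a list is exhausted, so consider the first time a member of this tuple is
about to be discarded. That member is the top, so span($Q$) starts no earlier
than $W$. No head has passed the tuple, so span($Q$) ends no later than $W$.
Moreover $c\subseteq{}$span($Q$) at every discard (lines~2 and~5). Thus
$c\subseteq W$, and $c=W$ by minimality. Once a call has assigned $c$ it can
only shrink it, so the call that assigned $W$ returns $W$. Apply
Lemma~\ref{lem:min}.
\end{proof}

\begin{theorem}
\label{teo:optand}
Algorithm~\ref{alg:and} is minimally lazy and $1$-lazy, and for each $m\geq3$
no algorithm for $\AND$ is $0$-lazy. Hence it is optimally $1$-lazy.
\end{theorem}
\begin{proof}
\emph{Minimal laziness.} We apply Theorem~\ref{teo:cut}. Property~(i) is
evident. A \NULL\ is followed by the return of an interval $c=\iv\ell r$ only
if it is read at line~7. Just before that read $c$ is the span and is not the
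top, so every head that starts at $\ell$ ends before $r$. Follow each such head
by $\iv rr$. These singletons and the other heads span a proper subinterval of
$c$, which proves~(ii).

\emph{$1$-laziness.} Each discarded interval starts where the span starts at
that moment. So when $\iv\ell r$ is returned, only intervals that start at or
before $\ell$ have been discarded. A competitor returning $\iv\ell r$ has read
all of them, because by Lemma~\ref{lem:seen} it has reached a subinterval of
$\iv\ell r$ in every list. Apart from these, our algorithm has read only one
head per list.

\emph{Optimality.} Let $A_0=A_1=\{\iv00\}$ and $A_j=\{\iv11\}$ for $j\geq2$.
Before returning $\iv01$, our algorithm reads the \NULL\ of just one of $A_0$
and $A_1$. Run with these two lists exchanged, it reads just the other \NULL.
A $0$-lazy algorithm could read neither, and would be wrong when both lists
continue with $\iv11$.
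\end{proof}

This completes the proof of the main theorem. The argument introduces no new
point of $O$. It therefore also holds over any fixed order with at least two
elements, against competitors that are not limited to comparisons.

\paragraph{Two operands.}
As in~\cite{BV}, optimality refers to the operator of variable arity. For $m=2$
the algorithm is even $0$-lazy. If a competitor returns $W=\iv\ell r$ having
read less of $A_i$, then the last interval $J$ it has read there is one that
we discard, and $J$ starts at $\ell$. At that discard the span is $W$, so we are
at line~7: $J$ ends before $r$, and the other head ends at $r$ and starts after
$\ell$. Following $J$ by $\iv rr$ makes the competitor wrong.

\section{Greedy algorithms}
\label{sec:greedy}

One sweep, a rearrangement of the greedy algorithm for $\ONAND$ in~\cite{BV},
serves for both $\BLOCK$ and $\ONAND$. The heads $H_0,\dots,H_{m-1}$ are
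initially $\iv{-\infty}{-\infty}$, and the first read is from $A_0$. Then,
until the first \NULL, we apply this rule:
\begin{quote}
read from $A_i$, where $i>0$ is least such that $H_{i-1}\not\ll H_i$; if there
is no such $i$, that is, if the heads are ordered, read from $A_0$.
\end{quote}

After a read from $A_i$ it suffices to test the pairs that involve $H_i$.
Earlier pairs are still in order, so the index never decreases between two
reads from $A_0$. Later pairs have therefore not changed since the heads were
last ordered. (If they never were, $H_{i+1}$ is still a sentinel and
$H_i\not\ll H_{i+1}$.) The sweep thus takes time $O(n)$ and space $O(m)$.

\begin{lemma}
\label{lem:sweep}
Let $I_0\ll\dots\ll I_{m-1}$ be an ordered tuple. Before discarding any of its
members, the sweep reaches ordered heads with $H_0=I_0$ and $H_j\leq I_j$ for
all $j$.
\end{lemma}
\begin{proof}
Some list is eventually exhausted, so consider the first time a member
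$H_i=I_i$ is about to be discarded. Then $H_j\leq I_j$ for all $j$. If $i>0$ we
would have $H_{i-1}\leq I_{i-1}\ll H_i$, against the rule. So $i=0$, and the
heads are ordered.
\end{proof}

Below, to \emph{emit} an interval is to return it and resume from the same
point at the next call.

\subsection{The $\BLOCK$ operator}

Run the sweep, and emit the span of the heads whenever they are consecutive.
Keeping a count of the pairs $H_{j-1},H_j$ that are consecutive makes this a
constant-time test.

\begin{theorem}
This algorithm computes $\BLOCK$ and is $0$-lazy.
\end{theorem}
\begin{proof}
Each emission is followed by a read from $A_0$, so the emitted intervals are
distinct and in order. Apply Lemma~\ref{lem:sweep} to a consecutive tuple. Then
$H_j=I_j$ by induction on $j$, since $I_{j-1}=H_{j-1}\ll H_j\leq I_j$. So the
span of the tuple is emitted, and nothing beyond the tuple has been read at that
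time. This gives correctness and, with Lemma~\ref{lem:seen}, $0$-laziness.
\end{proof}

\subsection{The $\ONAND$ operator}

Run the sweep. Whenever the heads are ordered, make their span the
\emph{candidate}, replacing the previous one if there is any. If a read made
while there is a candidate yields \NULL, or an interval that is not
$\ll H_{m-1}$, emit the candidate and clear it. Call this algorithm $\A$.

By construction, just before each read made while there is a candidate,
\begin{equation}
\label{eq:pending}
H_j\ll H_{m-1}\qquad\text{for all $j<m-1$.}
\end{equation}
Such a read is therefore not from $A_{m-1}$, and the candidate ends where
$H_{m-1}$ ends.

\begin{theorem}
Algorithm $\A$ computes $\ONAND$.
\end{theorem}
\begin{proof}
Successive candidates have strictly increasing starts. So each candidate is
either replaced by a proper subinterval or emitted, at the latest when \NULL\ is
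read. By Lemma~\ref{lem:sweep} every minimal span of an ordered tuple becomes
the candidate, and hence is emitted. After an emission the heads cannot be
ordered again until $H_{m-1}$ moves, so the emitted intervals also have strictly
increasing ends. Apply Lemma~\ref{lem:min}.
\end{proof}

\begin{theorem}
\label{teo:no}
If $m\geq4$, no algorithm for $\ONAND$ is $k$-lazy for any $k$.
\end{theorem}
\begin{proof}
For $N\geq2$ let
\[
A_0=\{\iv00,\iv1N\},\qquad A_1=A_2=\{\iv11,\dots,\iv NN\},
\]
and $A_j=\{\iv{N+j}{N+j}\}$ for $j\geq3$. The only output is
$W=\iv0{N+m-1}$. It would not be minimal if $A_1$ and $A_2$ continued with the
singletons at $N+1$ and $N+2$, respectively. So any given algorithm reads all
$N+1$ items of $A_i$, for some $i\in\{1,2\}$, before returning $W$.

However, two items of $A_i$ together with all the other lists already show that
$W$ is the only output. They contain an ordered tuple spanning $W$, and
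$A_{3-i}$ rules out ordered tuples that begin with $\iv1N$. A competitor can
read just these items first, and emit the corresponding interval if their
extremes are arranged as above. In all cases it then runs $\A$ from the start,
reusing the stored items and not repeating an output. On our input it saves
$N-1$ reads from $A_i$, and $N$ is arbitrary.
\end{proof}

\begin{theorem}
\label{teo:oand}
Algorithm $\A$ has the following properties.
\begin{enumerate}
\item It is minimally lazy.
\item For every competitor $\B$, we have
$\rho_i^{\A}(X,p)\leq\rho_i^{\B}(X,p+1)$.
\item It is $0$-lazy for $m=2$ and $m=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The sweep stops at the first \NULL, and then emits only the candidate, if
there is one. By~\eqref{eq:pending}, just before that read there is room after
$H_0,\dots,H_{m-2}$ and before $H_{m-1}$ for increasing singletons, one for each
of the first $m-1$ lists. With $H_{m-1}$ they span a proper subinterval of the
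candidate. Apply Theorem~\ref{teo:cut}.

(2) Let $V$ be the view of $\B$ when it returns an interval $W$. By
Lemmas~\ref{lem:seen} and~\ref{lem:sweep}, $W$ becomes the candidate before $\A$
reads anything outside $V$. All earlier outputs have been emitted by then.

(3) With $V$ and $W$ as in~(2), suppose that $\A$ reads outside $V$ before
emitting $W$. Consider the first such read, say from $A_i$. The candidate is
$W$, so $i<m-1$. If $i=0$, the heads are ordered; choose a singleton between
$H_0$ and $H_1$. Otherwise $i=1$ and $m=3$, and $H_0$ has moved since $W$ became
the candidate; by~\eqref{eq:pending}, choose a singleton after $H_0$ and $H_1$
and before $H_2$. In both cases replace the intervals of $A_i$ after $H_i$ by
this singleton. The new input extends $V$, but the singleton and the other heads
form an ordered tuple spanning a proper subinterval of $W$. So $\B$ is wrong on
this input.
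\end{proof}

Theorem~11 of~\cite{BV} states the impossibility for all $m>2$. By
Theorem~\ref{teo:oand}, that statement fails for $m=3$. The competitor
constructed there certifies an output by scanning one of the first $m-1$ lists
in place of another. For $m=3$ this may mean scanning $A_0$ in place of $A_1$,
which cannot exclude a late singleton in $A_1$.

\subsection{Containment operators}

The loop given in~\cite{BV} for Brouwerian difference works for all four
operators. Let $J$ be the head of $B$, initially $\iv{-\infty}{-\infty}$, with
\NULL\ treated as $\iv\infty\infty$. For each $I$ of $A$ in turn, read from $B$
while $J<I$. Then decide that $I$ contains a member of $B$ if and only if
$J\subseteq I$, and that it lies in one if and only if $I\subseteq J$. Emit or
skip $I$ accordingly. This takes time $O(n)$ and constant space.

\begin{theorem}
For each containment operator this algorithm is correct and $0$-lazy.
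\end{theorem}
\begin{proof}
The members of $B$ before $J$ are $<I$, so they neither contain $I$ nor lie in
it. Let $K$ come after $J$, and recall that $J\not<I$. If $K\subseteq I$, then
$J$ ends earlier than $I$, so it starts no earlier, and $J\subseteq I$.
Symmetrically, $I\subseteq K$ implies $I\subseteq J$. The decisions are thus
correct.

A competitor that returns $I$ has read $I$, or we could end $A$ before it. If it
has not read $J$, all it has read from $B$ is $<I$. Then $B$ could end there or
continue with $I$, and $I$ is an output in only one of the two cases.
\end{proof}

For ``lies in none'', Algorithm~9 of~\cite{BV} instead reads while $J$ ends
earlier than $I$. That version is not $0$-lazy as claimed: on $A=\{\iv0N\}$ and
$B=\{\iv11,\dots,\iv{N-1}{N-1}\}$ it reads all of $B$, although one item
suffices.

Finally, filtering a list by length is a $0$-lazy algorithm for $\LOWPASS_k$,
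as every competitor must read each interval it returns.

\section{Previous work}

The operators go back to~\cite{CCB}, and the sweep that discards the leftmost
head was used for proximity search by Sadakane and Imai~\cite{SI}. The
definitions of laziness and the main theorem are due to Boldi and
Vigna~\cite{BV}. So are the algorithms and results for the other operators,
apart from the changes indicated above.

Several ingredients of our proofs also come from~\cite{BV}. The laziness
arguments for $\OR$, $\BLOCK$ and Brouwerian difference are essentially theirs.
Their analysis of $\AND$ uses the observation in Lemma~\ref{lem:seen}, the
continuation by $\iv rr$, and an example with equal heads. The closest
antecedent of Theorem~\ref{teo:cut} is the last step in their proof of minimal
laziness for $\ONAND$, where a list is cut after a case analysis of the
algorithm's state. Theorem~\ref{teo:cut} shows that the cut suffices without
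such an analysis, and this is what lets it handle $\AND$.

Comparing an algorithm with every competitor on every input, by asking which
partial information certifies an answer, is familiar from instance
optimality~\cite{FLN} and from adaptive list intersection~\cite{BK}. Later work
on antichains of intervals concerns their lattice~\cite{BVlat,BVdyck},
indexing~\cite{Cla} and geometric applications~\cite{Chu}. We know of no proof
of the main theorem other than the original one.

\section{Conclusions}

The correctness of the algorithm for $\AND$ follows from looking at one moment
of its run for each output. Its minimal laziness follows from looking at one
read, the one that yields \NULL. The same two ideas apply to $\ONAND$, which
has an optimally lazy algorithm exactly when $m\leq3$. Theorem~\ref{teo:cut}
uses no property of intervals, so it applies to any problem on sequential lists
in which cutting a list leaves a valid input.

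\end{document}
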